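\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\tops}{\mathrm{tops}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\ov}{\overline}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Endpoint variational bounds for the quartile operator]{Endpoint variational bounds for a dyadic model of the bilinear Hilbert transform}
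\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal and variation-norm truncations of the Walsh quartile operator map $L^{p_1}\times L^{p_2}$ into $L^{2/3,\infty}$ on the critical line $1/p_1+1/p_2=3/2$, $1<p_1,p_2<2$. On this line, and in the open range of Do, Oberlin, and Palsson, one may use any symmetric variation-norm that is finite on Brownian paths. This includes the jump inequality at $r=2$. The threshold $2/3$, the weak type there, and the class of norms are all optimal. The logarithmic loss in Bourgain's multi-frequency lemma is avoided by means of the Balog--Szemer\'edi--Gowers and polynomial Freiman--Ruzsa theorems.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns endpoint estimates for the truncated sums
\[
H_k[f_1,f_2](x)=\sum_{P\in\ov\P:\ |I_P|\ge 2^k}|I_P|^{-1/2}\<f_1,\phi_{P_1}\>\<f_2,\phi_{P_2}\>\phi_{P_3}(x).
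\]
Here $\ov\P$ is an arbitrary finite collection of quartiles and the $\phi_{P_i}$ are Walsh wave packets, as defined in Section \ref{termsection}. No constant below depends on $\ov\P$. The untruncated sum is Thiele's model \cite{Th95} of the bilinear Hilbert transform, and $H^*=\sup_k|H_k|$ models the maximal operators studied by Lacey \cite{La}.

A \emph{symmetric norm} is a norm $\|\cdot\|_X$ on finitely supported sequences that depends only on the moduli of the entries, is invariant under permutations, and satisfies $\|(1,0,0,\dots)\|_X=1$. Put
\[
\|g\|_{V^X_k}=\sup_{N,\ k_0<\dots<k_N}\|(g(k_j)-g(k_{j-1}))_{j=1}^N\|_X
\]
and $H^X[f_1,f_2](x)=\|H_k[f_1,f_2](x)\|_{V^X_k}$. Then $H^*\le H^X$. For $X=\ell^r$ we write $V^r$ and $H^r$. Our exponents will always satisfy
\begin{equation}\label{holder}
\frac1q=\frac1{p_1}+\frac1{p_2},\qquad 1<p_1,p_2\le\infty,\qquad q<\infty .
\end{equation}
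Thiele \cite{Th01} bounded $H^*$ from $L^{p_1}\times L^{p_2}$ to $L^q$ for $q>2/3$. Do, Oberlin, and Palsson \cite[Theorem 1.1]{DOP} bounded $H^r$ for $q>2/3$ and $r>2$. We reach the endpoints in $q$ and in $r$ simultaneously. Call a symmetric norm $X$ \emph{admissible} if Brownian motion on $[0,1]$ has finite $V^X$ seminorm almost surely.

\begin{theorem}\label{maintheorem}
Let $X$ be admissible and assume \eqref{holder}. There is a constant $C=C(p_1,p_2,X)$ such that
\begin{align}
\|H^X[f_1,f_2]\|_{L^{2/3,\infty}}&\le C\|f_1\|_{p_1}\|f_2\|_{p_2}&&\text{if } q=\tfrac23,\label{weakeq}\\
\|H^X[f_1,f_2]\|_{L^q}&\le C\|f_1\|_{p_1}\|f_2\|_{p_2}&&\text{if } q>\tfrac23.\label{strongeq}
\end{align}
\end{theorem}

The main point is \eqref{weakeq}, which to our knowledge is new even for $H^*$. Weak $\ell^2$ is admissible (see Section \ref{auxsection}), and hence so is $\ell^r$ for every $r>2$. Thus both estimates hold for $H^r$, and also for
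\[
\sup_{\lambda>0}\lambda N_\lambda(x)^{1/2},
\]
where $N_\lambda(x)$ is the largest number of increments of $k\mapsto H_k[f_1,f_2](x)$, over non-overlapping intervals, that exceed $\lambda$ in modulus. The supremum in $\lambda$ is inside the norm. By a theorem of Taylor \cite{Ta}, another admissible norm is the Orlicz norm of a convex function equal to $s^2/\log\log(1/s)$ for small $s$. The theorem is optimal in the following sense.

\begin{proposition}\label{sharpprop}
Let $X$ be a symmetric norm and assume \eqref{holder}. If $H^X$ maps $L^{p_1}\times L^{p_2}$ into $L^{q,\infty}$ uniformly in $\ov\P$, then $q\ge2/3$ and $X$ is admissible. If it maps into $L^q$ uniformly in $\ov\P$, then $q>2/3$.
\end{proposition}

Earlier work on the critical line deals with untruncated operators. Demeter and Di Plinio \cite{DD} proved the weak $L^{2/3}$ bound for the quartile operator when one input is dominated by an indicator function. Di Plinio \cite{DP} recently removed that restriction and treated modulation invariant Fourier multipliers, and Hu \cite{Hu} gave another proof for the bilinear Hilbert transform. Continuous variation-norm estimates in the range $q>2/3$, $r>2$ appear in \cite{DOP2,BD}. The preprints \cite{BHT,BMF} go below $q=2/3$ for the bilinear Hilbert transform and the bilinear maximal function themselves. By Proposition \ref{sharpprop}, such bounds have no analog for sums over arbitrary collections of quartiles.

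The proofs in \cite{La,Th01,DOP} control truncations through the Rademacher--Menshov theorem and Bourgain's multi-frequency lemma \cite{Bo}, or their variational forms \cite{LL,NOT}. These lose a factor that grows with the number of trees. For general frequencies some loss is unavoidable (see \cite{BKO} for the Fourier case), and on the critical line there is no decay to absorb it. We use the fact that the frequencies which matter there are not general. They come from functions that nearly saturate the Hausdorff--Young inequality, and a substantial part of such a function lives on a few cosets of subgroups. Frequencies lying in a subgroup produce a martingale, however many of them there are.

\subsection{Structure of the paper}
Sections \ref{termsection} and \ref{auxsection} contain definitions and tools from probability and additive combinatorics. Section \ref{treesection} recalls the usual tree estimates. The new steps come next. In Section \ref{clustersection} we estimate collections whose frequencies lie in few cosets of a subgroup. In Section \ref{structuresection} we split the quartiles of large size into few such collections. Theorem \ref{maintheorem} is proved in Section \ref{proofsection}, and Proposition \ref{sharpprop} in Section \ref{sharpsection}.

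\subsection{Notational conventions}
We write $|\cdot|$ for Lebesgue measure and $\#$ for cardinality. We put $\<f\>_{t,I}=(|I|^{-1}\int_I|f|^t)^{1/t}$ and $\<f\>_I=\<f\>_{1,I}$. The dyadic maximal operator is $M$, and $M^tf=(M|f|^t)^{1/t}$. Constants implied by $\lesssim$ may depend on $X$ and on the exponents in the statement at hand.

\section{Terminology}\label{termsection}

\emph{Tiles} and \emph{quartiles} are the dyadic rectangles in $\rea^+\times\rea^+$ of area one and four, respectively. Cutting the frequency interval of a quartile $P=I_P\times\omega_P$ into quarters gives the tiles $P_1,\dots,P_4$, in increasing order of frequency. For $x=\sum_{j\ge0}x_j2^{-j-1}$ and $\xi=\sum_{j\ge0}\xi_j2^j$ written in binary, let $w_\xi(x)=(-1)^{\sum x_j\xi_j}$. The wave packet of the tile $p=I\times[m/|I|,(m+1)/|I|)$ is
\[
\phi_p(x)=|I|^{-1/2}w_m\big((x-\inf I)/|I|\big)1_I(x).
\]
Disjoint tiles have orthogonal wave packets. We abbreviate
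\[
f[p]=|I_p|^{-1/2}|\<f,\phi_p\>|,\qquad u_P=|I_P|^{-1/2}\<f_1,\phi_{P_1}\>\<f_2,\phi_{P_2}\>\phi_{P_3},
\]
so that $|u_P|=f_1[P_1]f_2[P_2]1_{I_P}$. For a collection $\Q$ of quartiles, let
\[
\calV(\Q)=\Big\|\sum_{P\in\Q:\ |I_P|\ge2^k}u_P\Big\|_{V^X_k},\qquad
A(\Q)=\sup_{\theta_P\in[-1,1]}\Big\|\sum_{P\in\Q}\theta_Pu_P\Big\|_2 .
\]
The function $\calV$ is subadditive over disjoint unions. Averaging over signs shows that disjoint subsets $\Q_m$ of $\Q$ satisfy
\begin{equation}\label{Aorth}
\sum_mA(\Q_m)^2\le A(\Q)^2 .
\end{equation}

In proving Theorem \ref{maintheorem} we may take all functions real. After splitting $\ov\P$ in two and dilating, we may also assume that each $|I_P|$ is a power of $4$. From now on an \emph{interval} in the spatial variable is a dyadic interval whose length is a power of $4$, and all tiles and quartiles lie over such intervals. An interval $I$ has four \emph{children}, and its \emph{level} $k(I)$ is defined by $|I|=4^{-k(I)}$. We write $k(P)=k(I_P)$, and likewise for tiles. A \emph{step function} is one that is constant on the intervals of some level.

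\subsection{The local setting}\label{localsetting}
Most of the paper takes place on $[0,1)$, with the following data. Let $\calG$ be a nonempty finite family of intervals in $[0,1)$ such that $I\in\calG$ and $I\subset J\subset[0,1)$ imply $J\in\calG$. Let $\P$ be a finite collection of quartiles with $I_P\in\calG$. For $i=1,2$, let $0<\delta_i\le1$, and let $f_i$ and $1_{E_i}$ be step functions on $[0,1)$ with
\begin{equation}\label{density}
|f_i|\le1_{E_i},\qquad |E_i\cap I|\le\delta_i|I|\quad\text{for all }I\in\calG .
\end{equation}
A \emph{leaf} is a child of a member of $\calG$ that is not itself in $\calG$. The leaves partition $[0,1)$, and $E_i$ has density at most $4\delta_i$ in each leaf.

Fix a sufficiently large level $n_0$ and regard the intervals of that level as points. Under digitwise addition modulo $2$, written $+$, the set $[0,1)$ is then a finite vector space over $\mathbb F_2$. Its dual is $\Gamma=\Gamma_{n_0}$, where
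\[
\Gamma_k=\{0,1,\dots,4^k-1\}=[0,4^{-k})^\perp .
\]
We identify a frequency interval with the set of its integers. If $p$ is a tile of level $k$, then $\omega_p$ is a coset of $\Gamma_k$, and $\phi_p=\pm|I_p|^{-1/2}1_{I_p}w_\xi$ for every $\xi\in\omega_p$. If $P$ is a quartile of level $k$, then $\omega_P$ is a coset of $\Gamma_{k+1}$.

A \emph{tree} with top $(I_T,\xi_T)$, where $I_T\subset[0,1)$ and $\xi_T\in\Gamma$, is a set $T\subset\P$ whose members satisfy $I_P\subset I_T$ and $\xi_T\in\omega_P$. Let $\tops(\Q)$ be the least value of $\sum|I_T|$ over all coverings of $\Q$ by trees. Write $P\le Q$ if $I_P\subset I_Q\subset[0,1)$ and $\omega_Q\subset\omega_P$, and define
\[
\size(P,f)=\max\{f[Q_j]:\ Q\ge P,\ 1\le j\le4\}.
\]
Here $Q$ need not belong to $\P$. By \eqref{density}, $\size(P,f_i)\le\delta_i$ for $P\in\P$.

Finally, numbers $\tau_\nu\ge0$ attached to finitely many intervals $I_\nu$, possibly repeated, are \emph{$\Lambda$-Carleson} if $\sum_{I_\nu\subset J}\tau_\nu|I_\nu|\le\Lambda|J|$ for every interval $J$. If all $\tau_\nu=1$, we say that the intervals are $\Lambda$-Carleson.

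\section{Auxiliary estimates}\label{auxsection}

The first lemma is a form of L\'epingle's inequality \cite{Le}. Its proof combines two classical devices, Skorokhod embedding and the good-$\lambda$ method of Burkholder and Gundy (see \cite{Bu}).

\begin{lemma}\label{martlemma}
Let $X$ be admissible. Then $\|a\|_X\lesssim\|a\|_{\ell^2}$ for all $a$. If $(g_k)_{k=0}^n$ is a real martingale on a finite probability space, $g_0=0$, and $2\le t<\infty$, then
\[
\|g_k\|_{L^t(V^X_k)}\lesssim\|g_n\|_t .
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)$ be the $V^X$ seminorm of a Brownian motion $B$ on $[0,s]$. This process is adapted, nondecreasing and left-continuous. Let $\tau$ be a finite stopping time and put $\theta=\inf\{s:\Phi(s)>\lambda\}$. Then $\{\theta<\tau\}=\{\Phi(\tau)>\lambda\}$, and $\Phi(\theta)\le\lambda$ on this event. So $\Phi(\tau)>2\lambda$ forces the $V^X$ seminorm of $B$ on $[\theta,\tau]$ to exceed $\lambda$. The strong Markov property and scaling give
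\[
\Pr(\Phi(\tau)>2\lambda,\ \tau\le\eta^2\lambda^2)\le\Pr(\Phi(1)>1/\eta)\Pr(\Phi(\tau)>\lambda).
\]
The first factor on the right tends to zero with $\eta$. Integrating in $\lambda$ over bounded ranges and absorbing, we get $\E\Phi(\tau)^t\lesssim\E\tau^{t/2}$.

By Skorokhod embedding \cite[Theorem A.1]{HH}, $(g_k)$ has the law of $(B_{\tau_k})$ for integrable stopping times $\tau_0\le\dots\le\tau_n$. The Burkholder--Davis--Gundy and Doob inequalities give $\E\tau_n^{t/2}\lesssim\|g_n\|_t^t$, which proves the second claim. For the first, let $\sum|a_j|^2=1$ and divide $[0,1]$ into segments of lengths $|a_j|^2$. Jensen's inequality gives $(2/\pi)^{1/2}\|a\|_X\le\E\Phi(1)<\infty$.
\end{proof}

Let us also check that weak $\ell^2$, normed by $\sup_S(\#S)^{-1/2}\sum_{j\in S}|a_j|$, is admissible. Mark the successive times at which $B$ has moved by $2^{-m}$ since the previous mark, and let $\nu_m$ be the number of marks in $(0,1]$. The gaps are independent copies of $4^{-m}\theta$, where $\theta$ is the exit time from $(-1,1)$. Thus $\Pr(\nu_m\ge L4^m)\le(e(\E e^{-\theta})^L)^{4^m}$ for positive integers $L$. Taking $L$ large, we find $\sup_{m\ge0}4^{-m}\nu_m<\infty$ almost surely. Admissibility follows, because $B$ is bounded on $[0,1]$ and every increment larger than $2^{1-m}$ straddles a mark.

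Next is a standard form of the Carleson embedding theorem.

\begin{lemma}\label{carllemma}
Let $1<t<\infty$ and let $(\tau_\nu)$ be $\Lambda$-Carleson. If $h_\nu$ is supported on $I_\nu$ and $\<h_\nu\>_{t,I_\nu}\le\tau_\nu$, then
\[
\Big\|\sum_\nu|h_\nu|\Big\|_t\lesssim\Lambda\Big|\bigcup_\nu I_\nu\Big|^{1/t}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\bigcup I_\nu$. The pairing of the sum with $g\in L^{t'}$ is at most
\[
\sum_\nu\tau_\nu|I_\nu|\inf_{I_\nu}M^{t'}g\le\Lambda\int_\Omega M^{t'}g\lesssim\Lambda|\Omega|^{1/t}\|g\|_{t'} .
\]
We used the Carleson condition on the level sets of $M^{t'}g$, and then the weak type $(t',t')$ of $M^{t'}$.
\end{proof}

In the following variant of the variational Rademacher--Menshov theorem of Lewko and Lewko \cite{LL}, a Carleson constant replaces the number of terms.

\begin{lemma}\label{rmlemma}
For $I\in\calG$ let $h_I$ be supported on $I$. Suppose that the numbers $\tau_I=\<h_I\>_{2,I}$ are $\Lambda$-Carleson, and that $\|\sum\theta_Ih_I\|_2\le A$ for all $\theta_I\in[-1,1]$. Then for every $L\ge2$,
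\[
\Big\|\sum_{k(I)<k}h_I\Big\|_{L^2(V^2_k)}\lesssim A\log L+\Lambda/L .
\]
\end{lemma}

\begin{proof}
Normalize $\Lambda=1$ and let $c(I)=\sum_{J\in\calG,\,J\supset I}\tau_J$. The intervals with $c(I)>L^2$ lie in $\{\sum\tau_J1_J>L^2\}$, which has measure at most $L^{-2}$. By Lemma \ref{carllemma} they contribute $O(1/L)$, and we discard them.

For the other intervals put $m(I)=\lfloor L^2c(I)\rfloor\le L^4$. Place $I$ in the class $\calI_{2m(I)}$ if $I=[0,1)$ or if $m$ is smaller at the parent of $I$. Otherwise place it in $\calI_{2m(I)+1}$. Along the decreasing chain of intervals containing a point, the classes appear in increasing order. An even class has at most one member in the chain, and the members of an odd class in the chain satisfy $\sum\tau_I\le L^{-2}$. Let $G_j=\sum_{I\in\calI_j}h_I$. Separating long and short jumps, we bound the $V^2$ seminorm pointwise by a constant times
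\[
\Big\|\sum_{j<n}G_j\Big\|_{V^2_n}+\Big(\sum_{j\text{ odd}}\Big(\sum_{I\in\calI_j}|h_I|\Big)^2\Big)^{1/2}.
\]
By Cauchy--Schwarz, the square of the second term is at most $L^{-2}\sum_{\tau_I>0}|h_I|^2/\tau_I$. This has integral at most $L^{-2}$.

Every segment of integers is a disjoint union of dyadic segments, at most two of each length. So the first term is at most
\[
\sqrt2\sum_{s}\Big(\sum_l\Big|\sum_{l2^s\le j<(l+1)2^s}G_j\Big|^2\Big)^{1/2},
\]
where $s$ takes $O(\log L)$ values. Averaging over signs shows that each summand has $L^2$ norm at most $A$.
\end{proof}

Our input from additive combinatorics is the following.

\begin{lemma}\label{pfrlemma}
There is an absolute constant $C_1\ge1$ with the following property. Let $0<\kappa\le1/2$, and let $Y\subset\mathbb F_2^m$ be a nonempty set in which $y_1+y_2=y_3+y_4$ has at least $\kappa(\#Y)^3$ solutions. Then some coset $x+U$ of a subgroup satisfies
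\[
\#U\le\#Y,\qquad \#(Y\cap(x+U))\ge\kappa^{C_1}\#Y .
\]
\end{lemma}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} gives $Y'\subset Y$ with $\#Y'\ge\#Y/K$ and $\#(Y'+Y')\le K\#Y'$, where $K=\kappa^{-O(1)}$. By the theorem of Gowers, Green, Manners, and Tao \cite{GGMT}, such a set $Y'$ is covered by at most $2K^{12}$ cosets of a subgroup $U$ with $\#U\le\#Y'$. Take the coset containing the most points of $Y'$.
\end{proof}

\section{Tree and forest estimates}\label{treesection}

From here through Proposition \ref{localprop} we work in the local setting of Section \ref{localsetting}, with $X$ admissible. The arguments of this section are standard, cf.\ \cite{Th95,DD}.

\begin{lemma}\label{sizelemma}
Let $f\in L^2[0,1)$ and $\lambda>0$. There is a family $\calT$ of pairwise disjoint tiles, with $I_p\in\calG$ and $f[p]>\lambda$, such that each $P\in\P$ with $\size(P,f)>\lambda$ satisfies $I_P\subset I_p$ and $\omega_p\subset\omega_P$ for some $p\in\calT$. Thus these quartiles are covered by trees with top intervals $I_p$, $p\in\calT$. Moreover $\sum_{\calT}|I_p|\le\lambda^{-2}\|f\|_2^2$, and if $f=f_i$, the intervals $I_p$ are $\lambda^{-2}\delta_i$-Carleson.
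\end{lemma}

\begin{proof}
Take the maximal quartiles $Q$ with $I_Q\in\calG$ and $\max_jf[Q_j]>\lambda$, and choose from each a tile attaining the maximum. Intersecting quartiles are comparable, so these tiles are disjoint. Bessel's inequality gives $\lambda^2\sum_{I_p\subset J}|I_p|\le\int_J|f|^2$. The sum is empty for intervals $J\subset[0,1)$ outside $\calG$, so the last claim follows from \eqref{density}.
\end{proof}

\begin{lemma}\label{treelemma}
Let $T$ be a tree and $f_3\in L^2[0,1)$. Suppose $\size(P,f_i)\le\lambda_i$ for $P\in T$ and $i=1,2,3$. Then, for $2<t<\infty$,
\begin{gather}
\sum_{P\in T}|\<u_P,f_3\>|\lesssim\lambda_1\lambda_2\lambda_3|I_T|,\label{treeform}\\
\<\calV(T)\>_{t,I_T}\lesssim\lambda_1\lambda_2 .\label{treevar}
\end{gather}
\end{lemma}

\begin{proof}
Write $\xi=\xi_T$. We first show that
\begin{equation}\label{treebessel}
\sum_{P\in T}\ \sum_{j:\ \xi\notin\omega_{P_j}}|I_P|f_i[P_j]^2\le16\lambda_i^2|I_T| .
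\end{equation}
Let $\calI$ consist of the intervals $J$ with $I_P\subset J\subset I_T$ for some $P\in T$. For such $J$ and $P$, the quartile $Q$ over $J$ with $\xi\in\omega_Q$ satisfies $Q\ge P$. The four functions $w_\xi\phi_{Q_j}$ form an orthonormal basis for the functions on $J$ that are constant on its children, and those with $\xi\notin\omega_{Q_j}$ have mean zero. Hence the mean of $f_iw_\xi$ on each child of $J$ is at most $4\lambda_i$ in modulus. The children of members of $\calI$ that are not in $\calI$ partition $I_T$. Average $f_iw_\xi$ over this partition and apply Bessel's inequality to obtain \eqref{treebessel}.

For each $P\in T$, at least two of $\omega_{P_1},\omega_{P_2},\omega_{P_3}$ omit $\xi$. Since $|\<u_P,f_3\>|=|I_P|\prod_if_i[P_i]$, estimate \eqref{treeform} follows from \eqref{treebessel} and Cauchy--Schwarz.

For \eqref{treevar}, put $c_P=f_1[P_1]f_2[P_2]$ and apply \eqref{treebessel} to the subtrees $\{P\in T:I_P\subset J\}$. The numbers $c_P$ with $\xi\in\omega_{P_3}$ are $O(\lambda_1\lambda_2)$-Carleson, so Lemma \ref{carllemma} bounds $\sum|u_P|$ over these quartiles. For the other quartiles, the numbers $c_P^2$ are $O(\lambda_1^2\lambda_2^2)$-Carleson, and the functions $w_\xi u_P$ are martingale differences with square function $(\sum c_P^21_{I_P})^{1/2}$. We apply Lemma \ref{martlemma}, Burkholder's square function inequality, and Lemma \ref{carllemma} with exponent $t/2$.
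\end{proof}

\begin{lemma}\label{forestlemma}
Let $\Q\subset\P$ satisfy $\tops(\Q)\le N$, and suppose $\size(P,f_2)\le s$ on $\Q$. Then, for $0<\gamma\le1/2$,
\[
A(\Q)\lesssim s\,\delta_1^{1/2}(N\delta_1)^\gamma .
\]
\end{lemma}

\begin{proof}
Let $\|f_3\|_2=1$. Place $P\in\Q$ in $\Q_m$ if $m\ge0$ is the least integer with
\[
\size(P,f_1)\le2^m(\delta_1/N)^{1/2},\qquad\size(P,f_3)\le2^mN^{-1/2}.
\]
Then $\tops(\Q_m)\lesssim4^{-m}N$, by hypothesis if $m=0$ and by Lemma \ref{sizelemma} otherwise. Since also $\size(P,f_1)\le\delta_1$, estimate \eqref{treeform} gives
\[
\sum_{P\in\Q_m}|\<u_P,f_3\>|\lesssim s\,\delta_1^{1/2}\min\big(1,2^{-m}(N\delta_1)^{1/2}\big)\le s\,\delta_1^{1/2}(4^{-m}N\delta_1)^\gamma .
\]
Now sum over $m$.
\end{proof}

\section{A variation-norm bound for clusters}\label{clustersection}

Let $K\ge1$. We call $\Q\subset\P$ a \emph{$K$-cluster} if there are a subgroup $W\subset\Gamma$ and finitely many pairs $(I_\nu,\xi_\nu)$, with $I_\nu$ an interval and $\xi_\nu\in\Gamma$, such that:
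\begin{itemize}
\item[(i)] $\sum_\nu1_{I_\nu}\le K$;
\item[(ii)] for each $P\in\Q$ there is $\nu$ with $I_P\subset I_\nu$ and $\omega_P\cap(\xi_\nu+W)\ne\emptyset$;
\item[(iii)] the numbers $\dim(W\cap\Gamma_{k(P)})$, $P\in\Q$, differ by at most $K$.
\end{itemize}
A collection is \emph{$K$-simple} if it is a union of $K$-clusters lying over pairwise disjoint intervals. When $W=\{0\}$, a cluster is a union of trees whose top intervals overlap at most $K$ times. The next estimate does not depend on the size of $W$.

\begin{proposition}\label{clusterprop}
If $\Q$ is $K$-simple and $L\ge2$, then
\[
\|\calV(\Q)\|_2\lesssim A(\Q)\log L+K(\delta_1\delta_2)^{3/4}/L .
\]
\end{proposition}

\begin{proof}
If $I$ is contained in the interval carrying one of the clusters, use the data of that cluster to define
\[
W_I=\Gamma_{k(I)}+W+\spn\{\xi_\nu:I_\nu\supset I\}.
\]
For all other $I$, let $W_I=\Gamma_{k(I)}$. Let $\calF_k$ be the partition of $[0,1)$ obtained by cutting each interval $I$ of level $k$ into cosets of $W_I^\perp$. A child $I'$ of $I$ has $W_{I'}\supset W_I+\Gamma_{k+1}$, so these partitions form a filtration. Denote its conditional expectations by $\E_k$, and put $d_k=\E_{k+1}-\E_k$.

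Let $P\in\Q$, $I=I_P$ and $k=k(I)$. By (ii), $\omega_P\subset W_I+\Gamma_{k+1}$, so each $\phi_{P_j}$ is $\calF_{k+1}$-measurable. If $\xi\notin W_I$, then $w_\xi$ has mean zero on every coset of $W_I^\perp$. Therefore
\begin{equation}\label{martdiff}
\omega_{P_j}\cap W_I=\emptyset\quad\Longrightarrow\quad d_k\phi_{P_j}=\phi_{P_j}.
\end{equation}
Let $\Q'$ be the set of $P\in\Q$ with $\omega_{P_3}\cap W_{I_P}=\emptyset$. By \eqref{martdiff}, the truncated sums over $\Q'$ form a martingale. Lemma \ref{martlemma} gives $\|\calV(\Q')\|_2\lesssim A(\Q)$.

Let $h_I$ be the sum of the $u_P$ with $P\in\Q\setminus\Q'$ and $I_P=I$, and put $\tau_I=\<h_I\>_{2,I}$. By Lemmas \ref{martlemma} and \ref{rmlemma}, it suffices to prove that
\begin{equation}\label{driftcarl}
(\tau_I)\text{ is }O\big(K(\delta_1\delta_2)^{3/4}\big)\text{-Carleson}.
\end{equation}
With $P$ running over the quartiles in the definition of $h_I$, we have
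\begin{equation}\label{taubound}
\tau_I=\Big(\sum_Pf_1[P_1]^2f_2[P_2]^2\Big)^{1/2}\le\prod_{i=1}^2\Big(\sum_Pf_i[P_i]^4\Big)^{1/4}.
\end{equation}
The Hausdorff--Young inequality on $I$ and \eqref{density} give $\tau_I\le(\delta_1\delta_2)^{3/4}$.

Call an interval $I$ of level $k$ \emph{regular} if $W_I\cap\Gamma_{k+1}=\Gamma_k$. Fix a point $x$ in the interval of a cluster, and let $W_x=W+\spn\{\xi_\nu:x\in I_\nu\}$. If an irregular interval of level $k$ contains $x$, then $W_x\cap\Gamma_{k+1}\ne W_x\cap\Gamma_k$. By (i),
\[
0\le\dim(W_x\cap\Gamma_k)-\dim(W\cap\Gamma_k)\le K\quad\text{for all }k .
\]
Together with (iii), this shows that $x$ lies in at most $2K+1$ irregular intervals with $\tau_I\ne0$. So the irregular intervals satisfy \eqref{driftcarl}.

Now let $I$ be regular of level $k$, and let $P\in\Q\setminus\Q'$ lie over $I$. The set $\omega_P\cap W_I$ is a single coset of $\Gamma_k$, so it equals $\omega_{P_3}$. Thus \eqref{martdiff} applies with $j=1,2$, and we may replace $f_i$ by $d_kf_i$ in \eqref{taubound}. This yields
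\begin{equation}\label{regular}
\tau_I\le\<d_kf_1\>_{4/3,I}\<d_kf_2\>_{4/3,I}.
\end{equation}
We sum these terms by uniform convexity, as in Pisier's martingale inequalities \cite{Pi}. The $L^{4/3}$ norm satisfies (see \cite{BCL})
\[
\tfrac12(\|a\|^2+\|b\|^2)\ge\|\tfrac{a+b}2\|^2+\tfrac13\|\tfrac{a-b}2\|^2 .
\]
Apply this on any $I\in\calG$, of level $k$, with $a=\E_{k+1}f_i$ and $b=\E_kf_i$. Since $\E_k$ is a contraction, $\|\frac{a+b}2\|\ge\|b\|$. Writing $e(I)=|I|\<\E_{k(I)}f_i\>_{4/3,I}^2$, we obtain
\[
\tfrac16|I|\<d_kf_i\>_{4/3,I}^2\le|I|\<\E_{k+1}f_i\>_{4/3,I}^2-e(I)\le\sum_{I'\text{ child of }I}e(I')-e(I).
\]
The last step uses the convexity of $s^{3/2}$. A leaf $I'$ has $e(I')\le(4\delta_i)^{3/2}|I'|$. Hence, by telescoping,
\[
\sum_{I\in\calG,\ I\subset J}|I|\<d_{k(I)}f_i\>_{4/3,I}^2\lesssim\delta_i^{3/2}|J| .
\]
By \eqref{regular} and Cauchy--Schwarz, the regular intervals also satisfy \eqref{driftcarl}.
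\end{proof}

\section{A structured size lemma}\label{structuresection}

In this section $(f,E,\delta)$ stands for $(f_2,E_2,\delta_2)$. The goal is Proposition \ref{structureprop}, in which neither the number of simple collections nor their parameter depends on $\delta$.

\begin{proposition}\label{structureprop}
Let $\gamma>0$, $0<\sigma\le1/2$ and $R\ge2/\sigma$. Suppose that $\Q\subset\P$ and that $\size(P,f)>\sigma\delta$ on $\Q$. Then there is a partition $\Q=\Q_0\cup\Q_1\cup\dots\cup\Q_N$ with
\[
\tops(\Q_0)\lesssim(R\delta)^{-1},\qquad N\lesssim_\gamma\sigma^{-1}R^\gamma,
\]
in which $\Q_1,\dots,\Q_N$ are $R^{C_0}$-simple. The constant $C_0$ is absolute.
\end{proposition}

We deduce it from the following decomposition of $E$, which is proved at the end of the section. This is a multi-scale version of the familiar splitting of a set into structured pieces and a remainder of small additive energy.

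\begin{proposition}\label{piecesprop}
Let $0<\kappa\le1/2$ and $D=\kappa^{-C_1-1}$. There are finitely many pairwise disjoint sets $Y_\alpha\subset E$, intervals $I_\alpha\in\calG$, and cosets $x_\alpha+U_\alpha$ of subgroups, with
\begin{equation}\label{pieces}
Y_\alpha\subset x_\alpha+U_\alpha\subset I_\alpha,\qquad D^{-1}\delta|I_\alpha|\le|Y_\alpha|\le|U_\alpha|\le\delta|I_\alpha|,
\end{equation}
such that the following holds. If $F_I=(E\cap I)\setminus\bigcup_{\alpha:\,I_\alpha\supset I}Y_\alpha$ and $r(p)=(f1_{F_{I_p}})[p]$, then
\begin{equation}\label{remainder}
\sum_{p\in\calT}|I_p|\,r(p)^4\lesssim\kappa^{1/2}\delta^3
\end{equation}
for every family $\calT$ of pairwise disjoint tiles with $I_p\in\calG$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{structureprop}]
Take $\calT$ from Lemma \ref{sizelemma} with $\lambda=\sigma\delta$. Assign each $P\in\Q$ to one tile $p\in\calT$ with $I_P\subset I_p$ and $\omega_p\subset\omega_P$. To \emph{discard} a tile $p$ will mean to delete it from $\calT$ and to put its quartiles in $\Q_0$. This adds at most $|I_p|$ to $\tops(\Q_0)$.

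Apply Proposition \ref{piecesprop} with $\kappa=R^{-10}$, so that $D=R^{10(C_1+1)}$. Discard the tiles with $r(p)>\sigma\delta/2$. By \eqref{remainder}, their total length is $\lesssim R^{-5}\sigma^{-4}\delta^{-1}\le(R\delta)^{-1}$.

We will often use the following observation. Suppose that a finite family of intervals has overlap at most $K$ outside a set $\Omega$, and that no member is contained in $\Omega$. Then the overlap is at most $K$ everywhere, as one sees from the smallest member containing a given point.

\smallskip
\emph{Step 1: the subgroups.} Put $k_\alpha=k(I_\alpha)$ and $W_\alpha=U_\alpha^\perp\supset\Gamma_{k_\alpha}$. For $k\ge k_\alpha$, let
\[
W_\alpha^k=W_\alpha+\Gamma_k,\qquad n_\alpha(k)=[W_\alpha^k:\Gamma_k]=[W_\alpha:W_\alpha\cap\Gamma_k].
\]
The index $n_\alpha(k)$ is nonincreasing in $k$. From \eqref{pieces} and $|E|\le\delta$ we get
\begin{equation}\label{nupper}
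n_\alpha(k_\alpha)=|I_\alpha|/|U_\alpha|\le D/\delta,\qquad\sum_\alpha|I_\alpha|\le D .
\end{equation}
Hence $\Omega_1=\{\sum_\alpha1_{I_\alpha}>D^2\}$ has measure at most $1/D$.

Let $\Omega_2$ be the union, over all $\alpha$, of the intervals $I\subset I_\alpha$ that meet $Y_\alpha$ and satisfy $n_\alpha(k(I))<D^{-2}/\delta$. The intervals of level $k$ that meet $x_\alpha+U_\alpha$ fill a coset of $(W_\alpha\cap\Gamma_k)^\perp$. This coset has measure $n_\alpha(k)|U_\alpha|\le n_\alpha(k)\delta|I_\alpha|$. For each $\alpha$ only the first relevant level matters, so $|\Omega_2|\le D^{-2}\sum|I_\alpha|\le1/D$.

For $p\in\calT$ with $I_p\not\subset\Omega_1\cup\Omega_2$, define
\[
S(p)=\{\alpha:\ I_\alpha\supset I_p,\ (f1_{Y_\alpha})[p]\ge D^{-3}\delta\}.
\]
If $\alpha\in S(p)$, then $I_p$ meets $Y_\alpha$, and therefore
\begin{equation}\label{nlower}
n_\alpha(k(p))\ge D^{-2}/\delta .
\end{equation}
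Let $m_\alpha(x)$ be the maximum of $|Y_\alpha\cap I|/(\delta|I|)$ over the intervals $I\in\calG$ containing $x$. We have
\[
\sigma\delta<f[p]\le r(p)+\sum_{\alpha:\,I_\alpha\supset I_p}(f1_{Y_\alpha})[p].
\]
The sum has at most $D^2$ terms, so those outside $S(p)$ contribute at most $\delta/D\le\sigma\delta/4$. It follows that
\begin{equation}\label{mass}
\sum_{\alpha\in S(p)}m_\alpha(x)\ge\sigma/4\qquad\text{for all }x\in I_p .
\end{equation}
In particular, $S(p)$ is nonempty.

Choose $t>1$, depending only on $\gamma$, such that $D^{3/t}\le R^\gamma$. Let $g_\alpha$ equal $|Y_\alpha\cap J|/(\delta|J|)$ on each leaf $J$. Then $m_\alpha\le Mg_\alpha$ and $\sum g_\alpha\le4$. By the Fefferman--Stein theorem \cite{FS}, $M$ is bounded on $L^t(\ell^{t'})$. So for a suitable $C_t$ the set
\[
\Omega_3=\Big\{\Big(\sum_\alpha m_\alpha^{t'}\Big)^{1/t'}>C_tD^{1/t}\Big\}
\]
has measure at most $1/D$. H\"older's inequality gives
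\begin{equation}\label{totalmass}
\sum_{\alpha:\,x\in I_\alpha}m_\alpha(x)\le C_tD^{3/t}\le C_tR^\gamma\qquad\text{for }x\notin\Omega_1\cup\Omega_3 .
\end{equation}

\emph{Step 2: few cosets are needed.} If $\alpha\in S(p)$, call
\[
b=I_p\times\big(\omega_p+W_\alpha\big)
\]
an \emph{$\alpha$-block}, and write $I_b=I_p$. Its frequency set is a coset of $W_\alpha^{k(p)}$, so $b$ is a union of $n_\alpha(k(p))$ tiles. Each $w_\eta$ with $\eta\in W_\alpha$ is constant on $Y_\alpha$. Hence all tiles $p'$ over $I_p$ in $b$ satisfy $(f1_{Y_\alpha})[p']\ge D^{-3}\delta$.

Order the $\alpha$-blocks as we ordered quartiles. Since $W_\alpha^k$ increases with $k$, intersecting $\alpha$-blocks are comparable. Thus the maximal $\alpha$-blocks form a pairwise disjoint family $\calB_\alpha$. Bessel's inequality and \eqref{nlower} give
\[
\sum_{b\in\calB_\alpha}|I_b|\cdot D^{-2}\delta^{-1}\cdot D^{-6}\delta^2\le|Y_\alpha| .
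\]
Summing in $\alpha$, we get $\sum_\alpha\sum_{b\in\calB_\alpha}|I_b|\le D^8$. So
\[
\Omega_4=\Big\{\sum_\alpha\sum_{b\in\calB_\alpha}1_{I_b}>D^9\Big\}
\]
has measure at most $1/D$. Choose a point $\xi_b$ in the frequency set of each $b\in\calB_\alpha$. Every block lies below a maximal one. Consequently, whenever $\alpha\in S(p)$, there is $b\in\calB_\alpha$ with
\begin{equation}\label{block}
I_p\subset I_b,\qquad\omega_p\cap(\xi_b+W_\alpha)\ne\emptyset .
\end{equation}

Let $\Omega=\Omega_1\cup\dots\cup\Omega_4$, and put all quartiles with $I_P\subset\Omega$ in $\Q_0$. Those assigned to a tile $p$ are covered by trees over the maximal intervals in $I_p\cap\Omega$. By Lemmas \ref{sizelemma} and \ref{carllemma}, the total length of these trees is at most
\[
|\Omega|^{1/2}\Big\|\sum_{p\in\calT}1_{I_p}\Big\|_2\lesssim D^{-1/2}\sigma^{-2}\delta^{-1}\le(R\delta)^{-1}.
\]
Delete the tiles and blocks whose intervals lie in $\Omega$. This preserves \eqref{block} for the remaining tiles, and now
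\begin{equation}\label{blockoverlap}
\sum_\alpha\sum_{b\in\calB_\alpha}1_{I_b}\le D^9\quad\text{everywhere}.
\end{equation}

\emph{Step 3: incommensurable subgroups share few tiles.} Call $p\in\calT$ \emph{mixed} if there are $\alpha,\beta\in S(p)$ such that
\begin{equation}\label{mixed}
[W_\alpha^{k(p)}\cap W_\beta^{k(p)}:\Gamma_{k(p)}]<D^{-22}/\delta .
\end{equation}
We count the mixed tiles over a fixed point $x$. For each of them choose $\alpha,\beta$ as in \eqref{mixed}, and blocks $b\in\calB_\alpha$, $b'\in\calB_\beta$ as in \eqref{block}. By \eqref{blockoverlap}, at most $D^{18}$ quadruples $(\alpha,\beta,b,b')$ occur. Fix one, and let $k$ be the largest level of a tile that chose it.

For each such tile $p$, the set $\omega_p$ lies in a coset of $\Gamma_k$ contained in
\[
(\xi_b+W_\alpha^k)\cap(\xi_{b'}+W_\beta^k).
\]
By \eqref{mixed}, there are fewer than $D^{-22}/\delta$ of these cosets. The sets $\omega_p$ are pairwise disjoint, because the tiles are disjoint and all lie over $x$. By \eqref{block}, each $\omega_p$ contains a coset of $\Gamma_{k_\alpha}$ lying in $\xi_b+W_\alpha$. The number of the latter cosets inside one coset of $\Gamma_k$ is at most
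\[
[W_\alpha\cap\Gamma_k:\Gamma_{k_\alpha}]=n_\alpha(k_\alpha)/n_\alpha(k)\le D^3,
\]
by \eqref{nupper} and \eqref{nlower}. Altogether, at most $D^{18}D^3D^{-22}/\delta=(D\delta)^{-1}$ mixed tiles lie over $x$. Their total length is therefore at most $(D\delta)^{-1}$, and we discard them.

\smallskip
\emph{Step 4: grouping the tiles.} Go through the remaining tiles in order of nonincreasing $|I_p|$, declaring some of them \emph{leaders} as follows. If an earlier leader $\ell$ satisfies $I_\ell\supset I_p$ and $S(\ell)\cap S(p)\ne\emptyset$, attach $p$ to one such $\ell$. Otherwise make $p$ a leader, attached to itself.

The leaders over a point $x$ have pairwise disjoint, nonempty sets $S(\ell)\subset\{\alpha:x\in I_\alpha\}$. We use \eqref{mass}, \eqref{totalmass}, the definition of $\Omega_1$, and the observation preceding Step 1. They give
\begin{equation}\label{leaders}
\sum_\ell1_{I_\ell}\le\min\big(4C_t\sigma^{-1}R^\gamma,\ D^2\big)\quad\text{everywhere}.
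\end{equation}
Give $\ell$ the color $m$ if exactly $m-1$ earlier leaders have intervals containing $I_\ell$. There are $N\le4C_t\sigma^{-1}R^\gamma$ colors, and leaders of the same color have disjoint intervals. Let $\Q(\ell)$ consist of the quartiles, not yet in $\Q_0$, that are assigned to tiles attached to $\ell$. All of them satisfy $I_P\subset I_\ell$.

\smallskip
\emph{Step 5: forming the clusters.} Fix a leader $\ell$, choose $\alpha\in S(\ell)$, and set $W=W_\alpha^{k(\ell)}$. Since $\ell$ is not mixed, \eqref{nupper} shows that
\[
[W_\beta^{k(\ell)}:W_\beta^{k(\ell)}\cap W]\le D^{23}\qquad\text{for all }\beta\in S(\ell).
\]
For each $\beta\in S(\ell)$ and each $b\in\calB_\beta$ with $I_b\cap I_\ell\ne\emptyset$, cover $\xi_b+W_\beta$ by at most $D^{23}$ cosets $\xi+W$. List the resulting pairs $(I_b\cap I_\ell,\xi)$ as $(I_\nu,\xi_\nu)$. By \eqref{blockoverlap}, condition (i) for a cluster holds with $K=D^{32}$. Condition (ii) holds for $\Q(\ell)$ by \eqref{block}, applied to an element of $S(p)\cap S(\ell)$.

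To arrange (iii), move to $\Q_0$ every $P\in\Q(\ell)$ with $n_\alpha(k(P))<D^{-35}/\delta$. For $k\ge k(\ell)$ we have $[W:W\cap\Gamma_k]=n_\alpha(k)$. At the levels of the remaining quartiles this index lies between $D^{-35}/\delta$ and $D/\delta$. So the dimensions in (iii) differ by at most $36\log_2D\le D^{32}$, and what remains of $\Q(\ell)$ is a $D^{32}$-cluster.

We must still cover the quartiles just moved. Given $\nu$, let $k\ge k(I_\nu)$ be the first level with $n_\alpha(k)<D^{-35}/\delta$, if there is one. A moved quartile $P$ satisfying (ii) with this $\nu$ has $k(P)\ge k$. Thus $\omega_P$ contains one of the $n_\alpha(k)$ cosets of $\Gamma_k$ in $\xi_\nu+W+\Gamma_k$. We can therefore cover all such $P$ by $n_\alpha(k)$ trees over each interval of level $k$ in $I_\nu$. Summing over $\nu$ and $\ell$ and using \eqref{leaders}, we bound the total length of these trees by
\[
D^{-35}\delta^{-1}\cdot D^{32}\sum_\ell|I_\ell|\le(D\delta)^{-1}.
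\]
Finally, let $\Q_m$ be the union of the clusters whose leaders have color $m$, and take $C_0=320(C_1+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{piecesprop}]
For a real function $h$, define
\begin{equation}\label{energy}
\calE_I(h)=\sum_{p:\,I_p=I}h[p]^4=\frac1{|I|^3}\iiint_{I^3}h(x)h(y)h(z)h(x+y+z)\,dx\,dy\,dz .
\end{equation}
Process the intervals of $\calG$ in order of nonincreasing length. At the interval $I$, let $Y$ be the part of $E\cap I$ that has not yet been removed. If $\calE_I(1_Y)>\kappa\delta^3$, then
\[
\kappa(|Y|/|I|)^3\le\kappa\delta^3<\calE_I(1_Y)\le(|Y|/|I|)^3 .
\]
So $|Y|\ge\kappa\delta|I|$, and Lemma \ref{pfrlemma} applies to the translate of $Y$ in the subgroup $[0,|I|)$. It yields a set $Y_\alpha=Y\cap(x_\alpha+U_\alpha)$ satisfying \eqref{pieces} with $I_\alpha=I$. Remove $Y_\alpha$, and repeat at $I$ for as long as possible. This ends after finitely many steps. The set left in $I$ at that moment is $F_I$, so $\calE_I(1_{F_I})\le\kappa\delta^3$.

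Let $I\in\calG$, let $I'$ be a child of $I$, and put $h=f1_{F_I}$. The integral in \eqref{energy} shows that $\calE_{I'}(h)\le64\kappa\delta^3$. Bessel's inequality gives $\sum_{I_p=I'}h[p]^2\le4\delta$. By Cauchy--Schwarz,
\[
\sum_{p:\,I_p=I'}h[p]^3\le16\kappa^{1/2}\delta^2 .
\]
Let $Z_{I'}=(F_I\cap I')\setminus F_{I'}$ be the set removed at $I'$; it is empty if $I'$ is a leaf. If $I_p=I'$, then $|h[p]-r(p)|\le|Z_{I'}|/|I'|$. Since $a^4-b^4\le4a^3|a-b|$ for $a,b\ge0$, every set $\calU$ of tiles over $I'$ satisfies
\begin{equation}\label{update}
|I'|\sum_{p\in\calU}h[p]^4\le|I'|\sum_{p\in\calU}r(p)^4+64\kappa^{1/2}\delta^2|Z_{I'}| .
\end{equation}

Now fix $\calT$. For $I$ in $\calG$ or a leaf, let $\calU(I)$ be the set of tiles over $I$ that meet no $p\in\calT$ with $I_p\subsetneq I$. It contains every tile of $\calT$ over $I$. Define
\[
\Psi(I)=|I|\sum_{p\in\calU(I)}r(p)^4+\sum_{p\in\calT:\ I_p\subsetneq I}|I_p|\,r(p)^4 .
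\]
The left side of \eqref{remainder} is at most $\Psi([0,1))$.

Let $Q=I\times\omega$ be a quartile with $I\in\calG$. The four tiles $Q_j$ and the four tiles $I'\times\omega$, with $I'$ a child of $I$, give orthonormal bases of the same space. Hence
\[
\sum_jh[Q_j]^4\le\Big(\sum_jh[Q_j]^2\Big)^2=\Big(\frac14\sum_{I'}h[I'\times\omega]^2\Big)^2\le\frac14\sum_{I'}h[I'\times\omega]^4 .
\]
A tile $p$ with $I_p\subset I'$ that meets $I'\times\omega$ has $\omega_p\supset\omega$, and so it meets every $Q_j$. Thus if some $Q_j$ belongs to $\calU(I)$, then $I'\times\omega\in\calU(I')\setminus\calT$ for each child $I'$. Combining these facts with \eqref{update}, we obtain
\[
\Psi(I)\le\sum_{I'\text{ child of }I}\big(\Psi(I')+64\kappa^{1/2}\delta^2|Z_{I'}|\big).
\]
The sets $Z_{I'}$ are pairwise disjoint subsets of $E$, and $|E|\le\delta$. A leaf $J$ has $\Psi(J)\le64\kappa\delta^3|J|$. Iterating down to the leaves gives $\Psi([0,1))\le128\kappa^{1/2}\delta^3$.
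\end{proof}

\section{Proof of Theorem \ref{maintheorem}}\label{proofsection}

The theorem will follow from a local estimate of restricted type.

\begin{proposition}\label{localprop}
In the setting of Section \ref{localsetting},
\[
\|\calV(\P)\|_t\lesssim\delta_1^{\beta_1}\delta_2^{\beta_2}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $t=2$, $\beta_1+\beta_2=3/2$, and $1/2<\beta_1,\beta_2<1$;
\item[(b)] $2<t<\infty$ and $\beta_1=\beta_2=1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
The preceding sections apply equally with the indices $1$ and $2$ exchanged, so we may assume $\rho:=\delta_1/\delta_2\ge1$. For $\sigma=2^{-1},2^{-2},\dots$, let
\[
\P_\sigma=\{P\in\P:\ \sigma\delta_2<\size(P,f_2)\le2\sigma\delta_2\}.
\]
These collections contain every $P$ with $u_P\ne0$. We claim that, for $0<\gamma\le1/12$,
\begin{equation}\label{sigmabound}
\|\calV(\P_\sigma)\|_2\lesssim\sigma^{1/4}\rho^{2\gamma}\delta_1^{1/2}\delta_2 .
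\end{equation}

Put $\R_0=\P_\sigma$. Given $\R_j$, apply Proposition \ref{structureprop} to it with $R=R_j=2^{j+1}/\sigma$, and let $\R_{j+1}$ be the exceptional part $\Q_0$. Using Lemma \ref{sizelemma} for $j=0$, we have
\[
\tops(\R_j)\lesssim2^{-j}\sigma^{-2}\delta_2^{-1}\qquad\text{for all }j\ge0 .
\]
Since $\P$ is finite, $\R_j$ is eventually empty. Lemma \ref{forestlemma} gives
\[
A(\R_j)\lesssim\sigma(2^{-j}\sigma^{-2}\rho)^\gamma\,\delta_1^{1/2}\delta_2 .
\]
The collection $\R_j\setminus\R_{j+1}$ is a disjoint union of $N\lesssim\sigma^{-1}R_j^\gamma\le R_j^2$ collections, each $R_j^{C_0}$-simple. Apply Proposition \ref{clusterprop} to each with $L=\rho R_j^{C_0+3}$, and sum using \eqref{Aorth} and Cauchy--Schwarz. Since $(\delta_1\delta_2)^{3/4}=\rho^{1/4}\delta_1^{1/2}\delta_2$, we find
\begin{align*}
\|\calV(\R_j\setminus\R_{j+1})\|_2&\lesssim N^{1/2}A(\R_j)\log L+NR_j^{C_0}(\delta_1\delta_2)^{3/4}/L\\
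&\lesssim\Big(\sigma^{(1-5\gamma)/2}2^{-j\gamma/2}\rho^\gamma\log(\rho R_j)+R_j^{-1}\Big)\delta_1^{1/2}\delta_2 .
\end{align*}
As $(1-5\gamma)/2>1/4$, summing in $j$ proves \eqref{sigmabound}.

In case (a) we have $\delta_1^{\beta_1}\delta_2^{\beta_2}=\rho^{\beta_1-1/2}\delta_1^{1/2}\delta_2$. So it suffices to take $2\gamma\le\beta_1-1/2$ and sum over $\sigma$.

For case (b), put $N_\sigma=\sigma^{-2}/\delta_2$. Split $\P_\sigma$ according to the least $m\ge0$ with $\size(P,f_1)\le2^m(\delta_1/N_\sigma)^{1/2}$. The $m$-th part is a disjoint union of trees whose top intervals are $O(4^{-m}N_\sigma)$-Carleson. This follows from Lemma \ref{sizelemma}, applied to $f_2$ if $m=0$ and to $f_1$ otherwise. By \eqref{treevar} and Lemma \ref{carllemma},
\[
\|\calV(\P_\sigma)\|_{2t}\lesssim\sum_{m\ge0}4^{-m}N_\sigma\cdot2^m(\delta_1/N_\sigma)^{1/2}\cdot\sigma\delta_2\lesssim(\delta_1\delta_2)^{1/2}.
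\]
Since $\rho\le1/\delta_2$, estimate \eqref{sigmabound} gives $\|\calV(\P_\sigma)\|_2\lesssim\sigma^{1/4}(\delta_1\delta_2)^{1/2}$. By H\"older's inequality the $L^t$ norm retains a positive power of $\sigma$, and we sum over $\sigma$ again.
\end{proof}

We now return to $\rea^+$. The passage to global bounds is a stopping time argument of the kind used for sparse domination, cf.\ \cite{CDO}. Since $\ov\P$ is finite, $H^X$ is continuous under local $L^1$ convergence of its arguments. So it suffices to prove each estimate below for step functions, and for sets whose indicators are step functions.

Let $|f_i|\le1_{E_i}$. Build a family $\calS$ of intervals, starting from the maximal intervals $I_P$, $P\in\ov\P$. Whenever $J\in\calS$, add the maximal intervals $I\subset J$ that contain some $I_P$ and satisfy $\<1_{E_i}\>_I>4\<1_{E_i}\>_J$ for $i=1$ or $i=2$. They cover at most half of $J$. Thus the intervals $J\in\calS$ have pairwise disjoint subsets of measure at least $|J|/2$, and
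\begin{equation}\label{sparse}
\sum_{J\in\calS}|J|\inf_JF\le2\int F\qquad\text{for every }F\ge0 .
\end{equation}
Let $\P(J)$ consist of the quartiles for which $J$ is the smallest member of $\calS$ containing $I_P$. Rescale $J$ to $[0,1)$ and apply Proposition \ref{localprop} with $\delta_i=\min(1,4\<1_{E_i}\>_J)$. (If one of these numbers vanishes, so does $\calV(\P(J))$.) For $(t,\beta_1,\beta_2)$ as in (a) or (b), we obtain
\begin{equation}\label{domination}
H^X[f_1,f_2]\le\sum_{J\in\calS}\calV(\P(J)),\qquad
\<\calV(\P(J))\>_{t,J}\lesssim\<1_{E_1}\>_J^{\beta_1}\<1_{E_2}\>_J^{\beta_2}.
\end{equation}

\begin{proof}[Proof of \eqref{strongeq}]
Let $\Theta=(M1_{E_1})^{\beta_1}(M1_{E_2})^{\beta_2}$. If $q\le1$, then \eqref{domination}, the $q$-triangle inequality and \eqref{sparse} give $\|H^X[f_1,f_2]\|_q\lesssim\|\Theta\|_q$. The same bound holds for $1<q<t$, because
\[
\int H^X[f_1,f_2]\,|g|\lesssim\int\Theta\,M^{t'}g\lesssim\|\Theta\|_q\|g\|_{q'}.
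\]
If also $\beta_i>1/p_i$ for $i=1,2$, the maximal theorem yields
\begin{equation}\label{restricted}
\|H^X[f_1,f_2]\|_q\lesssim|E_1|^{1/p_1}|E_2|^{1/p_2}.
\end{equation}
When $p_i=\infty$, we may take $E_i=\rea^+$ and read the corresponding factor as $1$.

Case (a) gives \eqref{restricted} for all exponents \eqref{holder} with $2/3<q<2$. Case (b) gives it when $p_1,p_2>2$. This covers every pair with $q>2/3$ except $(2,\infty)$ and $(\infty,2)$. If $p_1,p_2<\infty$, then \eqref{restricted} holds in a neighborhood of $(1/p_1,1/p_2)$, and the multilinear Marcinkiewicz theorem \cite{GLLZ} upgrades it to \eqref{strongeq}. If one exponent is infinite, we fix the bounded function and apply the ordinary Marcinkiewicz theorem in the other argument. This also supplies the two missing pairs.
\end{proof}

\begin{proof}[Proof of \eqref{weakeq}]
We use two nearby points of the critical line to gain off-diagonal decay. This device goes back to Christ and Janson, and it is used for the same purpose in \cite{DP}.

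Here $1<p_1,p_2<2$. Let the $f_i$ have compact support and $\|f_i\|_{p_i}=1$. Given $\lambda>0$, put $a=\lambda^{2/3}$ and
\[
\Omega=\{M(|f_1|^{p_1}+|f_2|^{p_2})>a\},
\]
so that $|\Omega|\le2/a$. Deleting the quartiles with $I_P\subset\Omega$ does not change $H^X$ outside $\Omega$. By Chebyshev's inequality, it suffices to show that after this deletion
\begin{equation}\label{goodpart}
\|H^X[f_1,f_2]\|_1\lesssim\lambda/a .
\end{equation}

For $m\in\mathbb Z$ let $E_{i,m}=\{2^{m-1}a<|f_i|^{p_i}\le2^ma\}$ and $f_{i,m}=f_i1_{E_{i,m}}$. Then $\sum_m2^m|E_{i,m}|\le2/a$. Fix $m_1,m_2$, let $\calS$ be the stopping family for $E_{1,m_1},E_{2,m_2}$, and put
\[
v=2^{m_1}1_{E_{1,m_1}}+2^{m_2}1_{E_{2,m_2}}.
\]
No $J\in\calS$ is contained in $\Omega$, so $\<v\>_J\le2$. By \eqref{sparse} and the weak type $(1,1)$ of $M$,
\[
\sum_{J\in\calS}|J|\<v\>_J^{3/2}\le2\int\min(Mv,2)^{3/2}\lesssim\|v\|_1 .
\]
Fix $\eta>0$ with $1/p_i\pm\eta\in(1/2,1)$. Use case (a) of \eqref{domination} with $(\beta_1,\beta_2)=(1/p_1+\eta,1/p_2-\eta)$ if $m_1\ge m_2$, and with the opposite signs otherwise. Since $\<1_{E_{i,m_i}}\>_J\le2^{-m_i}\<v\>_J$, we get
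\begin{align*}
\|H^X[f_{1,m_1},f_{2,m_2}]\|_1&\lesssim\Big(\prod_{i=1}^2(2^{m_i}a)^{1/p_i}2^{-m_i\beta_i}\Big)\sum_{J\in\calS}|J|\<v\>_J^{3/2}\\
&\lesssim\lambda\,2^{-\eta|m_1-m_2|}\big(2^{m_1}|E_{1,m_1}|+2^{m_2}|E_{2,m_2}|\big).
\end{align*}
Summing over $m_1$ and $m_2$ gives \eqref{goodpart}.
\end{proof}

\section{Proof of Proposition \ref{sharpprop}}\label{sharpsection}

The restrictions on $q$ come from the random sign example of \cite[Section 2.2]{La}, used at many scales. Let $f_1=f_2=1_{[0,1)}$. For $1\le k\le n$, take the $4^{k-1}$ quartiles $[0,4^k)\times\omega$ with $\omega\subset[0,1)$. Each has $|u_P|=4^{-2k}1_{[0,4^k)}$, so
\[
\Big(\sum_P|u_P(x)|^2\Big)^{1/2}\gtrsim x^{-3/2}\qquad\text{for }1\le x<4^n .
\]
Give the $u_P$ independent random signs. By the Paley--Zygmund inequality, for each such $x$ we have $|\sum\pm u_P(x)|\gtrsim x^{-3/2}$ with probability bounded below. Hence some choice of signs gives $\|\sum\pm u_P\|_{2/3}\gtrsim n^{3/2}$, and some choice gives
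\[
\Big\|\sum\pm u_P\Big\|_{L^{q,\infty}}\gtrsim4^{n(1/q-3/2)}.
\]
A signed sum is the difference of the sums over two collections, and $H^*\le H^X$. So weak type requires $q\ge2/3$, and strong type requires $q>2/3$.

It remains to show that a weak type bound forces admissibility. Write $\{i,j\}=\{1,2\}$ with $p_j<\infty$, and let $\xi=(i-1)\sum_{0\le k<n}4^k$. Let $\ov\P$ consist of the quartiles with $I_P\subset[0,1)$, $k(P)<n$ and $\xi\in\omega_P$. Then $\xi\in\omega_{P_i}$ for all $P\in\ov\P$. On $[0,1)$ put
\[
f_i=w_\xi,\qquad f_j=n^{-1/2}w_\xi\sum_{0\le k<n}w_{4^k}.
\]
By Khintchine's inequality, $\|f_1\|_{p_1}\|f_2\|_{p_2}\lesssim1$. Also $f_i[P_i]=1$ and $f_j[P_j]=n^{-1/2}$. Therefore $w_\xi u_P$ equals $n^{-1/2}$ on two children of $I_P$ and $-n^{-1/2}$ on the other two. So $H^X[f_1,f_2]$ is distributed on $[0,1)$ as the $V^X$ seminorm of a simple random walk with $n$ steps of size $n^{-1/2}$.

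By hypothesis, this seminorm exceeds $\lambda$ with probability $O(\lambda^{-q})$, uniformly in $n$. The central limit theorem transfers the bound to Brownian motion sampled on any finite subset of $[0,1]$, with the same constant. Let these subsets increase to a dense set. By continuity of the paths, Brownian motion has finite $V^X$ seminorm almost surely. \qed

\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. Carlen, and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert transform}, arXiv:2603.20173.

\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{BKO} J. Bourgain, S. Kostyukovsky, and A. Olevskii, \emph{A remark on a maximal operator for Fourier multipliers}, Real Anal. Exchange \textbf{26} (2000/01), 901--904.

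\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CDO} A. Culiuc, F. Di Plinio, and Y. Ou, \emph{Domination of multilinear singular integrals by positive sparse forms}, J. Lond. Math. Soc. \textbf{98} (2018), 369--392.

\bibitem{DD} C. Demeter and F. Di Plinio, \emph{Endpoint bounds for the quartile operator}, J. Fourier Anal. Appl. \textbf{19} (2013), 836--856.

\bibitem{DP} F. Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768.

\bibitem{DOP} Y. Do, R. Oberlin, and E. A. Palsson, \emph{Variational bounds for a dyadic model of the bilinear Hilbert transform}, Illinois J. Math. \textbf{57} (2013), 105--119; arXiv:1203.5135.

\bibitem{DOP2} Y. Do, R. Oberlin, and E. A. Palsson, \emph{Variation-norm and fluctuation estimates for ergodic bilinear averages}, Indiana Univ. Math. J. \textbf{66} (2017), 55--99.

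\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu, and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. \textbf{262} (2012), 2289--2313.

\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{Hu} B. Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598.

\bibitem{La} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. \textbf{151} (2000), 35--57.

\bibitem{Le} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

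\bibitem{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. \textbf{262} (2012), 2561--2607.

\bibitem{NOT} F. Nazarov, R. Oberlin, and C. Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{Pi} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{Ta} S. J. Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J. \textbf{39} (1972), 219--241.

\bibitem{Th95} C. Thiele, \emph{Time-frequency analysis in the discrete phase plane}, Ph.D. thesis, Yale University, 1995.

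\bibitem{Th01} C. Thiele, \emph{The maximal quartile operator}, Rev. Mat. Iberoamericana \textbf{17} (2001), 107--135.

\bibitem{BHT} \emph{The bilinear Hilbert transform in the full range of exponents}, preprint, arXiv:2612.22828.

\bibitem{BMF} \emph{The full boundedness range of the bilinear maximal function}, preprint, arXiv:2612.21235.

\end{thebibliography}
\end{document}
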